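\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[colorlinks,citecolor=red]{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\hB}{\widehat B}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the local $Tb$ theorem]{A short proof of the local $Tb$ theorem for accretive systems of measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

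\begin{abstract}
We give a short, self-contained proof of the local $Tb$ theorem of Merlo, Mourgoglou, and Puliatti in its full generality. The theorem covers measures of polynomial growth on geometrically doubling metric spaces, kernels without symmetry, complex testing measures, and a one-level $L^0$ testing condition with a concentration alternative. We replace dyadic cubes by a Markov chain on nets, and we place all the testing data under a single dominating measure. The proof needs no random grids, David-Mattila cells, Cotlar inequality, or good-lambda inequality, and it invokes no earlier $T1$ or $Tb$ theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A local $Tb$ theorem derives the $L^2$-boundedness of a singular integral operator from the action of the operator and its transpose on one test object each per ball. A. Merlo, M. Mourgoglou, and C. Puliatti \cite[Theorem 1.3]{MMP26} recently obtained such a theorem under very weak hypotheses. It settles the maximal-truncation form of a problem of S. Hofmann \cite{Ho10} for non-doubling measures, and they apply it and its matrix-valued variant to caloric measure and to the Neumann problem. Their proof occupies five sections and two appendices. The purpose of this paper is to prove the same theorem by a much shorter and more elementary argument.

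Throughout, $(X,d)$ is a metric space which is \textit{geometrically doubling} with constant $D$: each open ball is covered by $D$ balls of half its radius. A ball $B$ comes with a center $x_B$ and a radius $r(B)$, and $\lambda B\coloneqq B(x_B,\lambda r(B))$. A Radon measure $\mu$ has \textit{$n$-growth} with constant $\mathfrak C_0$ if $\mu(B)\leq\mathfrak C_0\,r(B)^n$ for all balls. A ball has \textit{$a$-small boundary} if
\[
\mu\bigl(\{x\in5B:|d(x,x_B)-r(B)|\leq\lambda r(B)\}\bigr)\leq a\lambda\,\mu(5B)\qquad\text{for all }\lambda>0.
\]

\begin{definition}
An \textit{$n$-dimensional Calder\'on-Zygmund kernel} with constants $C$ and $\gamma\in(0,1]$ is a complex function $K(x,y)$, defined for $x\neq y$, such that $|K(x,y)|\leq C\,d(x,y)^{-n}$ and
\[
|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|\leq C\,\frac{d(x,x')^\gamma}{d(x,y)^{n+\gamma}}\qquad\text{if }d(x,y)\geq2d(x,x').
\]
\end{definition}

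For a complex measure $\nu$ we put $T_\varepsilon\nu(x)\coloneqq\int_{d(x,y)>\varepsilon}K(x,y)\,d\nu(y)$ and $T_\sharp\nu\coloneqq\sup_{\varepsilon>0}|T_\varepsilon\nu|$. The operator $T^*$ has kernel $K(y,x)$. Boundedness of $T_\mu$ on $L^2(\mu)$ means that the maps $f\mapsto T_\varepsilon(f\mu)$ are bounded uniformly in $\varepsilon$.

\begin{definition}[\cite{MMP26}]\label{def:system}
Let $\mathscr B$ be a family of balls, $\mathfrak C_1\geq1$, and $\varepsilon_0,\tau,\zeta\in(0,1)$. Finite complex Radon measures $\{\nu_B\}_{B\in\mathscr B}$ form an \textit{accretive measure testing system} for $T$ if they have the following properties. First,
\begin{equation}\label{eq:size}
|\nu_B|(X\setminus B)=0,\qquad\nu_B(B)=\mu(B),\qquad\|\nu_B\|\leq\mathfrak C_1\,\mu(B).
\end{equation}
Second, for Borel sets $E\subset B$,
\begin{equation}\label{eq:small}
\mu(E)\leq\varepsilon_0\,\mu(B)\quad\Longrightarrow\quad|\nu_B|(E)\leq\frac{\|\nu_B\|}{200\,\mathfrak C_1}.
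\end{equation}
Third, to each $\eta\in(0,1/10)$ there corresponds $\mathfrak C_2(\eta)<\infty$ such that every $B\in\mathscr B$ satisfies at least one of these conditions:
\begin{enumerate}
\item[(i)] some Borel set $V_B\subset B$ has $\diam V_B\leq\eta\,r(B)$ and $\mu(V_B)\geq\frac\zeta2\,\mu(B)$;
\item[(ii)] $T_\sharp\nu_B\leq\mathfrak C_2(\eta)$ on $(1-\tau)B\setminus U_B$, for some Borel set $U_B$ with $\mu(U_B)<\zeta\mu(B)$.
\end{enumerate}
\end{definition}

\begin{theorem}[Merlo-Mourgoglou-Puliatti]\label{thm:main}
Let $\mu$ have $n$-growth, and let $K$ be an $n$-dimensional Calder\'on-Zygmund kernel. Given $\delta\in(0,1]$ and $\Lambda\geq100$, there is $\beta_0=\beta_0(D,\delta,\Lambda)$ with the following property. Let $\beta\geq\beta_0$ and $\mathfrak C_3\geq220$. Let $\mathscr B$ be the family of balls $B$ with $\mathfrak C_3$-small boundary such that
\[
x_B\in\supp\mu,\qquad0<r(B)\leq\diam(\supp\mu),\qquad\mu(\Lambda B)\leq\beta\,\mu(\delta B).
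\]
Assume that each of $T$ and $T^*$ has an accretive measure testing system on $\mathscr B$, with
\begin{equation}\label{eq:thresholds}
\tau<\min\Bigl\{\frac1{100},\frac{\varepsilon_0}{4\beta\mathfrak C_3}\Bigr\}\qquad\text{and}\qquad\zeta<\min\Bigl\{\frac1{100},\frac{\varepsilon_0}8\Bigr\}.
\end{equation}
Then $T_\mu$ is bounded on $L^2(\mu)$. Its norm is controlled in terms of
\begin{equation}\label{eq:structural}
D,\ n,\ \mathfrak C_0,\ C,\ \gamma,\ \delta,\ \Lambda,\ \mathfrak C_1,\ \varepsilon_0,\ \zeta,\ \text{and }\mathfrak C_2(\eta_*),
\end{equation}
where $\eta_*=\eta_*(D,n,\delta,\Lambda,\zeta)$ is defined in \eqref{eq:parameters}.
\end{theorem}

\begin{remark}
The statement in \cite{MMP26} has $n\geq1$ and $\gamma<1$. The proof below works without change for all $n>0$ and $\gamma\in(0,1]$. We do not treat the matrix-valued variant or the applications.
\end{remark}

\subsection{History and motivation}
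The global $T1$ and $Tb$ theorems are due to G. David, J.-L. Journ\'e, and S. Semmes \cite{DJ84,DJS85}, and the local formulation to M. Christ \cite{Ch90}. F. Nazarov, S. Treil, and A. Volberg \cite{NTrV99,NTrV02,NTrV03} removed the doubling hypothesis by means of random dyadic grids. T. Hyt\"onen and H. Martikainen \cite{HM12} carried that method to metric spaces.

Testing functions that are merely in $L^p$ were treated for perfect dyadic operators in \cite{AHMTT02}. For standard kernels they were treated by P. Auscher and Q. X. Yang \cite{AY09} and, with non-doubling measures and $p=2$, by M. Lacey and H. Martikainen \cite{LM16}, among others. Two lines of work are closest to Theorem \ref{thm:main}. T. Hyt\"onen and F. Nazarov \cite{HN20} allowed $L^0$ conditions on maximal truncations for doubling measures. H. Martikainen, M. Mourgoglou, and E. Vuorinen \cite{MMV21} worked with testing measures under a small-set condition, through a change of measure and big pieces; for singular integrals that approach was carried out for antisymmetric kernels, see also \cite{MMT18}.

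The only earlier proof of Theorem \ref{thm:main} known to us is the original one. It uses two random dyadic systems together with the David-Mattila lattice \cite{DM00}. It proves a two-measure $Tb$ estimate through good and bad cubes, surgery on random balls, and a weak boundedness property, and it transfers this estimate to $\mu$ by a Cotlar inequality for three measures. It then averages over random suppressions, runs the whole construction a second time, and ends with a good-lambda inequality.

\subsection{Discussion of the proof, main ideas, and outline of the paper}
None of the steps just listed occurs below. Apart from elementary facts about finite martingales, the only results we quote are the Hardy-Littlewood maximal inequalities. Three changes make this possible.
\begin{itemize}
\item \textit{A Markov chain replaces the cubes} (Section \ref{sec:prelim}). Starting from a point of $X$, we jump at random to nearby points of coarser and coarser nets. Every measure then generates martingales along the chain. Two chains with close starting points merge exponentially fast, and this one fact does the work of goodness, surgery, and thin boundaries of cubes.
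\item \textit{One measure carries all the data} (Sections \ref{sec:exceptional}, \ref{sec:key}, and \ref{sec:proof}). To estimate the pairing of $T(f\mu)$ with $g\mu$ where the testing measures $\nu$ and $\nu^*$ are in force, we work with $\sigma\approx|\nu|+|\nu^*|+(1+|f|+|g|)\mu$. All four densities are bounded, so the $Tb$ estimate needs only Cauchy-Schwarz, a summation by parts, and Taylor's formula. There is no norm to transfer between measures. A sum over the level sets of a maximal function then gives the $L^2$ bound directly.
\item \textit{Non-doubling and concentration are handled together} (Section \ref{sec:corona}). In both cases a nearby ball has a much larger value of $\mu(B)^2/r(B)^n$. The sum of these quantities over the balls where we cannot test is therefore controlled by boundary terms.
\end{itemize}

Several ingredients are borrowed. From \cite{MMP26} we keep the plan of building one corona for each testing system and intersecting the two. We also keep the observation, which goes back to \cite{MT20}, that concentration forces a gain of density. The change of measure and the use of \eqref{eq:small} follow \cite{MMV21}. Suppression along a Lipschitz function, and the selection of points that survive a random stopping rule with positive probability, come from \cite{NTrV99}. The functions $s_z$ defined by our chain are a variant of the splines of P. Auscher and T. Hyt\"onen \cite{AH13}, who used them with doubling measures. Lemma \ref{lem:coupling} is Doeblin's coupling argument, and the coefficients $\alpha_u$ are modeled on those of X. Tolsa \cite{To09}. Quotients of martingales are the device of \cite{CJS89}, and our scale-by-scale splitting is in the spirit of \cite{BCR91,AY09}. The final summation is familiar from sparse domination \cite{LMe17,VZ18}.

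\subsection{Related results}
Non-homogeneous $T1$ and $Tb$ theorems have been proved without random grids, by other methods, in \cite{Da98,To01,Vi24}. R. Bass \cite{Ba90} studied the boundedness of Euclidean singular integrals with Markov processes. M. Fern\`andez-Vilaseca \cite{Fe26} proved a big pieces $Tb$ theorem without antisymmetry by the method of \cite{NTrV99}. It assumes that the two testing functions are accretive on a common large set, which is not available here.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{General notation and maximal functions}
Constants implicit in $\lesssim$ and $O(\cdot)$ depend only on \eqref{eq:structural}, unless we say otherwise. We set $\dist(x,\varnothing)=\infty$. For positive measures $\mathfrak m$ and $\sigma$, let $\mathcal M_{\mathfrak m}\sigma(x)\coloneqq\sup_{B\ni x}\sigma(B)/\mathfrak m(5B)$, where $0/0=0$. This function is lower semicontinuous, and the $5r$-covering lemma gives
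\begin{equation}\label{eq:weak}
\mathfrak m(\{\mathcal M_{\mathfrak m}\sigma>t\})\leq\|\sigma\|/t.
\end{equation}
By interpolation, $\mathcal Mh\coloneqq\mathcal M_\mu(|h|\mu)$ is bounded on $L^2(\mu)$; see \cite[Proposition 3.5]{Hy10}.

We also recall why, for all $x\in X$ and $r_0>0$,
\begin{equation}\label{eq:thin}
\text{some ball $B(x,r)$ with $r_0\leq r\leq2r_0$ has $24$-small boundary.}
\end{equation}
Let $\mathfrak m$ be the image of $\mu|_{B(x,5r_0)}$ under $d(x,\cdot)$. The weak $(1,1)$ maximal inequality on $\mathbb R$ gives $r\in[r_0,2r_0]$ with $\mathfrak m([r-t,r+t])\leq12\,t\,\|\mathfrak m\|/r_0$ for all $t>0$. For $\lambda\leq1$ take $t=\lambda r$; the case $\lambda>1$ is trivial.

\subsection{Parameters, nets, and the pieces of the kernel}
Put $M\coloneqq10\Lambda/\delta$. Let $N=N(D,M)$ be such that a ball of radius $2000Mr$ contains at most $N$ points at mutual distances $\geq r$. Put $A\coloneqq1000MN$, let $m\geq1$ be the least integer with $A^{mn}\zeta^2\geq16N^3$, and set
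\begin{equation}\label{eq:parameters}
\beta_0\coloneqq2N^2,\qquad\eta_*\coloneqq\delta A^{-m}/4.
\end{equation}

Until Section \ref{sec:completion}, we fix an integer $L\geq0$ and a number $0<\ell_0\leq\diam(\supp\mu)/M$. No constant will depend on them. For $k\geq0$, let $\ell_k\coloneqq A^{-k}\ell_0$, and let $Z_k$ be a maximal $\ell_k$-separated subset of $X$. A \textit{vertex} is an element of the disjoint union of the $Z_k$. A vertex $z\in Z_k$ has \textit{level} $k(z)\coloneqq k$, and we write
\[
\ell(z)\coloneqq\ell_k,\qquad B_z\coloneqq B(z,\ell_k),\qquad\hB_z\coloneqq200MB_z.
\]
The balls $B_z$ of each level cover $X$. We write $z\sim z'$ if $k(z)=k(z')\leq L$ and $z'\in\hB_z$. For a given $z$ there are at most $N$ such $z'$.

Let $\omega(t)\coloneqq2\int_{1/2}^1\one_{\{t>s\}}\,ds$ and
\[
K_k(x,y)\coloneqq K(x,y)\bigl[\omega(d(x,y)/\ell_{k+1})-\omega(d(x,y)/\ell_k)\bigr].
\]
We write $K_k\nu(x)\coloneqq\int K_k(x,y)\,d\nu(y)$, and $K_k^*$ for the transpose. The kernel $K_k$ vanishes unless $\ell_{k+1}/2<d(x,y)<\ell_k$. Hence, for all $x,x',y\in X$,
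\begin{equation}\label{eq:kernel}
\begin{gathered}
|K_k(x,y)|\lesssim\ell_k^{-n},\\
|K_k(x,y)-K_k(x',y)|+|K_k(y,x)-K_k(y,x')|\lesssim\ell_k^{-n}\bigl(d(x,x')/\ell_k\bigr)^\gamma.
\end{gathered}
\end{equation}
Sums of consecutive $K_j$ telescope, and $\omega$ is an average of sharp cutoffs, so
\begin{equation}\label{eq:partial}
\Bigl|\sum_{j=k_0}^kK_j\nu\Bigr|\leq2\,T_\sharp\nu.
\end{equation}

\subsection{A Markov chain on the nets}
For $z\in Z_k$, set
\[
p_z(x)\coloneqq\frac{(2-d(x,z)/\ell_k)_+}{\sum_{v\in Z_k}(2-d(x,v)/\ell_k)_+}.
\]
The denominator is at least $1$. If $z\sim z'$ have level $k\geq1$, then
\[
\sum_{v\in Z_{k-1}}|p_v(z)-p_v(z')|\leq2N\,\frac{d(z,z')}{\ell_{k-1}}\leq1,
\]
and consequently
\begin{equation}\label{eq:overlap}
\sum_{v\in Z_{k-1}}\min\{p_v(z),p_v(z')\}\geq\frac12.
\end{equation}

Given $x\in X$, put $\xi_{L+1}\coloneqq x$. For $k=L,L-1,\dots,0$ in turn, choose $\xi_k\in Z_k$ at random, equal to $z$ with probability $p_z(\xi_{k+1})$. We denote by $\Prob_x$ and $\E_x$ the resulting probability and expectation. Since $d(\xi_k,\xi_{k+1})<2\ell_k$, we have $d(\xi_k,x)<3\ell_k$. Thus, for each $k\leq L$, the functions
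\[
s_z(x)\coloneqq\Prob_x(\xi_k=z),\qquad z\in Z_k,
\]
form a partition of unity, and $s_z$ vanishes outside $3B_z$.

\begin{lemma}\label{lem:coupling}
Let $i\leq k\leq L$ and $d(x,y)\leq\ell_k$. If $Q$ is a function of $(\xi_0,\dots,\xi_i)$, then
\[
|\E_xQ-\E_yQ|^2\leq2^{i-k+1}\bigl(\E_x|Q|^2+\E_y|Q|^2\bigr).
\]
\end{lemma}
\begin{proof}
Chains $\xi$ and $\xi'$ issued from $x$ and $y$ satisfy $d(\xi_j,\xi_j')\leq7\ell_j$, and so $\xi_j\sim\xi_j'$, for $j\leq k$. By \eqref{eq:overlap}, we can couple each step from level $j\leq k$ to level $j-1$ so that the chains meet with probability at least $1/2$. We keep them together once they have met. The two values of $Q$ then differ with probability at most $2^{i-k}$, and we apply Cauchy-Schwarz.
\end{proof}

Now let $\sigma$ be any finite positive measure with bounded support. We write $\E\coloneqq\int\E_x\,d\sigma(x)$; inside $\E$, functions on $X$ are evaluated at the starting point $x$. For a bounded function $u$ and a vertex $z$ of level at most $L$, put
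\[
\sigma[z]\coloneqq\int s_z\,d\sigma,\qquad\langle u\rangle_z\coloneqq\frac1{\sigma[z]}\int u\,s_z\,d\sigma,
\]
with $\langle u\rangle_z\coloneqq0$ if $\sigma[z]=0$. Let $\mathcal F_k$ be the $\sigma$-algebra generated by $\xi_0,\dots,\xi_k$. Given $\xi_k$, the variables $\xi_0,\dots,\xi_{k-1}$ are independent of $x$. Therefore
\begin{equation}\label{eq:martingale}
\E[u\,|\,\mathcal F_k]=\langle u\rangle_{\xi_k}.
\end{equation}
For a function $q$ on the vertices, we write
\[
q_k\coloneqq q(\xi_k),\qquad q_{-1}\coloneqq0,\qquad\Delta q_k\coloneqq q_k-q_{k-1},\qquad\mathcal E(q)\coloneqq\sum_{k=0}^L\E|\Delta q_k|^2.
\]
Martingale differences are orthogonal. So, for bounded $u_1,\dots,u_r$ and locally Lipschitz $P$,
\begin{equation}\label{eq:energy}
q(z)=P(\langle u_1\rangle_z,\dots,\langle u_r\rangle_z)\quad\Longrightarrow\quad\mathcal E(q)\lesssim\|\sigma\|,
\end{equation}
with a constant depending on $P$ and on the bounds for the $u_i$. Finally, we define
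\[
\|v\|_{(k)}\coloneqq\sup|v|+\sup_{x\neq y}\frac{|v(x)-v(y)|}{(d(x,y)/\ell_k)^{\gamma/2}},\qquad
\alpha_u(z)\coloneqq\sup_{\|v\|_{(k(z))}\leq1}\bigl|\bigl\langle v\,(u-\langle u\rangle_z)\bigr\rangle_z\bigr|.
\]

\begin{lemma}\label{lem:square}
For every function $q$ on the vertices and every bounded function $u$ on $X$,
\begin{gather}
\sum_{z\sim z'}\min\{\sigma[z],\sigma[z']\}\,|q(z)-q(z')|^2\lesssim\mathcal E(q),\label{eq:neighbors}\\
\sum_{k(z)\leq L}\alpha_u(z)^2\,\sigma[z]\lesssim\|u\|^2_{L^2(\sigma)}.\label{eq:alpha}
\end{gather}
\end{lemma}
\begin{proof}
For $z\in Z_k$, put $V(z)\coloneqq\sum_{v\in Z_{k-1}}p_v(z)|q(z)-q(v)|^2$ if $k\geq1$, and $V(z)\coloneqq|q(z)|^2$ if $k=0$. Then $\sum_{k(z)\leq L}V(z)\sigma[z]=\mathcal E(q)$. By \eqref{eq:overlap}, $|q(z)-q(z')|^2\leq4V(z)+4V(z')$ whenever $z\sim z'$. This proves \eqref{eq:neighbors}.

Next, let $u_j\coloneqq\langle u\rangle_{\xi_j}$ for $j\leq L$, and $u_{L+1}\coloneqq u(x)$. For $z\in Z_k$ with $\sigma[z]>0$, \eqref{eq:martingale} gives
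\[
\bigl\langle v\,(u-\langle u\rangle_z)\bigr\rangle_z=\sum_{j=k}^L\E\bigl[(v(x)-v(\xi_j))(u_{j+1}-u_j)\,\big|\,\xi_k=z\bigr].
\]
Here $|v(x)-v(\xi_j)|\leq3A^{(k-j)\gamma/2}\|v\|_{(k)}$. By Cauchy-Schwarz,
\[
\sum_{z\in Z_k}\alpha_u(z)^2\,\sigma[z]\lesssim\sum_{j=k}^LA^{(k-j)\gamma/2}\,\E|u_{j+1}-u_j|^2,
\]
and summing over $k$ gives \eqref{eq:alpha}.
\end{proof}

\section{The testing vertices and their good sets}\label{sec:exceptional}

From now on the hypotheses of Theorem \ref{thm:main} are in force. Everything in this section applies equally to $T^*$. We call $z$ a \textit{testing vertex} for $T$ if
\begin{equation}\label{eq:doubling}
0<\mu(5\hB_z)\leq\beta_0\,\mu(B_z)
\end{equation}
and some $B\in\mathscr B$ with $B_z\subset B\subset\frac M2B_z$ satisfies alternative (ii) of Definition \ref{def:system} with $\eta=\eta_*$. We then fix such a ball and put $\nu_z\coloneqq\nu_B$. For every vertex, we set
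\[
e(z)\coloneqq\frac{\mu(B_z)^2}{\ell(z)^n}\leq\mathfrak C_0\,\mu(B_z).
\]

\begin{lemma}\label{lem:successor}
If $e(z)>0$ and $z$ is not a testing vertex, then there is a vertex $z^+$ such that
\[
k(z^+)\in\{k(z),k(z)+m\},\qquad d(z,z^+)\leq1001M\ell(z),\qquad e(z^+)\geq4N\,e(z).
\]
\end{lemma}
\begin{proof}
Let $k\coloneqq k(z)$. At most $N$ balls $B_{z'}$ of level $k$ meet $5\hB_z$. If \eqref{eq:doubling} fails, one of them has measure at least $2N\mu(B_z)$, and we take its center as $z^+$.

Suppose that \eqref{eq:doubling} holds. By \eqref{eq:thin}, there is a ball $B$ with $\mathfrak C_3$-small boundary, center in $B_z\cap\supp\mu$, and radius in $[2\ell_k/\delta,4\ell_k/\delta]$. Then $B_z\subset\delta B$, $\Lambda B\subset\frac M2B_z$, and $r(B)\leq M\ell_0$, so $B\in\mathscr B$. Since $z$ is not a testing vertex, $B$ satisfies alternative (i). The set $V_B$ has diameter at most $\ell_{k+m}$, so it meets at most $N$ balls of level $k+m$. One of these, $B_{z^+}$, has measure at least $\zeta\mu(B_z)/(2N)$. Thus $e(z^+)\geq A^{mn}\zeta^2(2N)^{-2}e(z)\geq4Ne(z)$.
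\end{proof}

In the next lemma we do not ask for accretivity at all the vertices near the good set. It is enough that the exceptions satisfy a packing condition.

\begin{lemma}\label{lem:good}
There is a constant $c>0$, depending only on \eqref{eq:structural}, with the following property. Let $w$ be a testing vertex, and let $h\geq0$ satisfy $\int_{\hB_w}h\,d\mu\leq\mu(5\hB_w)$. Put
\[
\sigma_w\coloneqq|\nu_w|+(1+h)\mu|_{\hB_w},\qquad q_w(z)\coloneqq\frac1{\sigma_w[z]}\min\Bigl\{\Bigl|\int s_z\,d\nu_w\Bigr|,\int_{\hB_w}s_z\,d\mu\Bigr\},
\]
with $q_w(z)\coloneqq0$ if $\sigma_w[z]=0$. Then there is a Borel set $G_w\subset\frac M2B_w$ with $\mu(G_w)\gtrsim\mu(B_w)$ such that:
\begin{enumerate}
\item[(a)] $T_\sharp\nu_w\leq\mathfrak C_2(\eta_*)$ on $G_w$.
\item[(b)] $\sigma_w(B')\lesssim\mu(5B')$ for every ball $B'$ that meets $G_w$.
\item[(c)] Let $v$ be any vertex. Let $\mathcal B$ be the set of vertices $z\in21MB_v$ such that $k(v)\leq k(z)\leq L$, the ball $21MB_z$ meets $G_w$, and $q_w(z)<c$. Then $\sum_{z\in\mathcal B}\sigma_w[z]\lesssim\sigma_w(\hB_v)$.
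\end{enumerate}
\end{lemma}
\begin{proof}
Let $B$ be the ball fixed for $w$. Write $\sigma\coloneqq\sigma_w$, $\nu\coloneqq\nu_w=b\,\sigma$, and $\mu|_{\hB_w}=u\,\sigma$, with $|b|\leq1$ and $0\leq u\leq1$. Then $q_w(z)=\min\{|\langle b\rangle_z|,\langle u\rangle_z\}$. Put $\theta\coloneqq1/(4\mathfrak C_1)$. By \eqref{eq:size} and \eqref{eq:doubling}, $\|\sigma\|\lesssim\mu(B)$, so we can fix $c$ with $2c\|\sigma\|\leq\theta\varepsilon_0\mu(B)/8$. Let
\[
\pi_1(x)\coloneqq\Prob_x\Bigl(\min_{k\leq L}|\langle b\rangle_{\xi_k}|<2c\Bigr),\qquad\pi_2(x)\coloneqq\Prob_x\Bigl(\min_{k\leq L}\langle u\rangle_{\xi_k}<2c\Bigr).
\]
If $\kappa$ is the least $k$ with $|\langle b\rangle_{\xi_k}|<2c$, then \eqref{eq:martingale} gives
\[
\Bigl|\int\pi_1\,d\nu\Bigr|=\Bigl|\sum_{k=0}^L\E\bigl[\one_{\{\kappa=k\}}\langle b\rangle_{\xi_k}\bigr]\Bigr|\leq2c\|\sigma\|.
\]
In the same way, $\int_B\pi_2\,d\mu\leq2c\|\sigma\|$.

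Since $\nu(B)=\mu(B)$, we get $\int(1-\pi_1)\,d|\nu|\geq\mu(B)/2$. The set $E_1\coloneqq B\cap\{1-\pi_1\geq\theta\}$ therefore satisfies $|\nu|(E_1)\geq\mu(B)/2-\theta\|\nu\|\geq\mu(B)/4$, and \eqref{eq:small} forces $\mu(E_1)>\varepsilon_0\mu(B)$. We remove from $E_1$ the three sets
\[
B\cap\{\pi_2>\theta/2\},\qquad U_B,\qquad B\setminus(1-\tau)B.
\]
Each has $\mu$-measure at most $\varepsilon_0\mu(B)/4$. For the first this is Chebyshev's inequality. For the other two it follows from \eqref{eq:thresholds}, since $\mu(B\setminus(1-\tau)B)\leq\mathfrak C_3\tau\beta\mu(B)$. The remaining set $E$ has $\mu(E)\geq\varepsilon_0\mu(B)/4$, and
\begin{equation}\label{eq:survive}
\sum_{z'\in Z_k:\ q_w(z')\geq2c}s_{z'}(x)\geq1-\pi_1(x)-\pi_2(x)\geq\frac\theta2\qquad\text{for }x\in E,\ k\leq L.
\end{equation}
Define $G_w\coloneqq E\cap\{\mathcal M_{\mu|_E}\sigma\leq2\|\sigma\|/\mu(E)\}$. By \eqref{eq:weak}, $\mu(G_w)\geq\mu(E)/2$. Property (a) holds on all of $E$. Property (b) holds in the stronger form $\sigma(B')\lesssim\mu(E\cap5B')$.

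To prove (c), let $z\in\mathcal B$ have level $k$ and $\sigma[z]>0$. By the stronger form of (b) and \eqref{eq:survive},
\[
\sigma[z]\leq\sigma(21MB_z)\lesssim\mu(E\cap105MB_z)\lesssim\sum_{z'\in Z_k\cap106MB_z:\ q_w(z')\geq2c}\sigma[z'].
\]
The sum has at most $N$ terms, so one of them satisfies $\sigma[z']\gtrsim\sigma[z]$. For this $z'$ we have $z'\sim z$ and
\[
\sigma[z]\lesssim\min\{\sigma[z],\sigma[z']\}\,|q_w(z)-q_w(z')|^2.
\]
Both $s_z$ and $s_{z'}$ vanish outside $\hB_v$, so the right-hand side does not change when $\sigma$ is replaced by $\sigma|_{\hB_v}$. We sum over $z$ and apply \eqref{eq:neighbors} and \eqref{eq:energy} to that measure.
\end{proof}

\section{The corona construction and the first reduction}\label{sec:corona}

Theorem \ref{thm:main} will follow by summing the next estimate over the level sets of $\mathcal Mh$.

\begin{proposition}\label{prop:level}
Let $f,g$ be bounded Borel functions with bounded support, and let $O$ be a bounded open set. Put $h\coloneqq|f|+|g|$, $F\coloneqq\{\mathcal Mh\leq1\}$, and
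\[
\mathcal R\coloneqq\{(x,k):0\leq k\leq L,\ \dist(x,F)\leq\ell_k<\dist(x,X\setminus O)\}.
\]
Then
\begin{equation}\label{eq:level}
\Bigl|\int g(x)\sum_{k:\,(x,k)\in\mathcal R}K_k(f\mu)(x)\,d\mu(x)\Bigr|\lesssim\int_O(1+h)\,d\mu.
\end{equation}
\end{proposition}

In this section we divide $\mathcal R$ into regions governed by testing vertices, and we estimate the part that is left over. The proof of the proposition is completed in Section \ref{sec:mixed}.

\subsection{The corona decomposition}
Only finitely many testing vertices of level at most $L$ lie in $O$. We inspect them one at a time, in order of non-decreasing level. We \textit{select} $w$ if
\[
MB_w\subset O\setminus H_w,
\]
where $H_w$ is the union of the sets $G_{w'}$ of the vertices selected earlier. If $w$ is selected and $\hB_w$ meets $F$, then Lemma \ref{lem:good} applies with our function $h$ and provides $G_w$. If $w$ is selected and $\hB_w$ misses $F$, we put $G_w\coloneqq B_w$. Let $\Top$ be the set of selected vertices. Since $G_w\subset\frac M2B_w$,
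\begin{equation}\label{eq:separation}
\dist(G_w,G_{w'})\geq\min\{\ell(w),\ell(w')\}\qquad\text{for distinct }w,w'\in\Top.
\end{equation}
In particular, the sets $G_w$ are disjoint subsets of $O$, and \eqref{eq:doubling} gives
\begin{equation}\label{eq:packing}
\sum_{w\in\Top}\mu(5\hB_w)\lesssim\sum_{w\in\Top}\mu(G_w)\leq\mu(O).
\end{equation}

Let $\Gap$ be the finite set of vertices $z$ with $k(z)\leq L$ such that $MB_z$ lies in $O$ and misses $G_w$ for all $w\in\Top$ with $k(w)\leq k(z)$. It contains no testing vertex: such a vertex would have been selected, and $MB_z$ would then meet $G_z$.

\begin{lemma}\label{lem:gap}
We have $\sum_{z\in\Gap}e(z)\lesssim\mu(O)$.
\end{lemma}
\begin{proof}
We ignore the vertices with $e(z)=0$ and fix $z^+$ for the others by Lemma \ref{lem:successor}. The map $z\mapsto z^+$ is at most $2N$-to-one. Hence the terms with $z^+\in\Gap$ add up to at most half of the whole sum, and it suffices to bound the terms with $z^+\notin\Gap$.

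For $E\subset X$, let $\mathcal W(E)$ be the set of vertices with $M\ell(z)\leq\dist(z,E)\leq1002M\ell(z)$. The balls $B_z$, $z\in\mathcal W(E)$, have bounded overlap, because $x\in B_z$ forces $\ell(z)$ to be comparable to $\dist(x,E)$. If $z\in\Gap$ and $z^+\notin\Gap$, one of the following cases occurs.

\textit{Case 1: $k(z^+)>L$.} Then $L-m<k(z)\leq L$. As $e(z)\lesssim\mu(B_z)$ and $B_z\subset O$, these terms contribute $\lesssim\mu(O)$.

\textit{Case 2: $MB_{z^+}\not\subset O$.} Then $z\in\mathcal W(X\setminus O)$, and these terms also contribute $\lesssim\mu(O)$.

\textit{Case 3: $MB_{z^+}$ meets $G_w$ for some $w\in\Top$ with $k(w)\leq k(z^+)$.} Fix $w$. If $k(z)>k(w)$, then $z\in\mathcal W(G_w)$ and $B_z\subset\hB_w$, so these terms contribute $\lesssim\mu(\hB_w)$. If $k(z)\leq k(w)$, then $k(w)\leq k(z^+)\leq k(w)+m$ and $B_{z^+}\subset\hB_w$. There are $O(1)$ such $z$, and each has $e(z)\leq e(z^+)\lesssim\mu(\hB_w)$. We sum over $w$ by \eqref{eq:packing}.
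\end{proof}

For $w\in\Top$, we define
\[
\mathcal R(w)\coloneqq\{(x,k)\in\mathcal R:k\geq k(w),\ \dist(x,G_w)\leq2M\ell_k<\dist(x,H_w)\}.
\]
These sets are pairwise disjoint. Let $\mathcal R_0$ be the part of $\mathcal R$ that they do not cover.

\begin{lemma}\label{lem:remainder}
We have $\int|g(x)|\sum_{k:\,(x,k)\in\mathcal R_0}|K_k(f\mu)(x)|\,d\mu(x)\lesssim\int_O(1+h)\,d\mu$.
\end{lemma}
\begin{proof}
If $(x,k)\in\mathcal R$, then $x\in O$ and $B(x,2\ell_k)$ meets $F$, so $|K_k(f\mu)(x)|\lesssim1$. For each $x$, at most one $k$ satisfies $\ell_k<\dist(x,X\setminus O)\leq2M\ell_k$. Such pairs contribute $\lesssim\int_Oh\,d\mu$.

Let $(x,k)$ be any other pair in $\mathcal R_0$, so that $\dist(x,X\setminus O)>2M\ell_k$. We also have $\dist(x,G_w)>2M\ell_k$ for all $w\in\Top$ with $k(w)\leq k$; otherwise $(x,k)$ would lie in $\mathcal R(w)$ for the first selected $w$ violating this. Choose $z\in Z_k$ with $x\in B_z$. Then $2B_z$ meets $F$, and $Z_k\cap11B_z\subset\Gap$. The pairs corresponding to a given $z$ contribute at most a constant times
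\[
\ell_k^{-n}\Bigl(\int_{2B_z}h\,d\mu\Bigr)^2\leq\ell_k^{-n}\mu(10B_z)^2\lesssim\sum_{z'\in Z_k\cap11B_z}e(z').
\]
We sum over these $z$ and apply Lemma \ref{lem:gap}.
\end{proof}

\section{The Key Lemma for the suppressed operator}\label{sec:key}

The following $Tb$ estimate involves one measure and bounded functions only. It is independent of Sections \ref{sec:exceptional} and \ref{sec:corona}.

\begin{lemma}[Key Lemma]\label{lem:key}
Let $\sigma$ be a finite positive measure with bounded support, and let $b,b^*,f,g$ be Borel functions of modulus at most $1$. Let $\Xi\colon X\to[0,\infty)$ be $1$-Lipschitz, $0\leq k_0\leq L$, and $c_0,C_0>0$. Assume that
\begin{equation}\label{eq:hyp}
\frac{\sigma(B(x,3\ell_k))}{\ell_k^n}+\Bigl|\sum_{j=k_0}^kK_j(b\sigma)(x)\Bigr|+\Bigl|\sum_{j=k_0}^kK_j^*(b^*\sigma)(x)\Bigr|\leq C_0
\end{equation}
whenever $k_0\leq k\leq L$ and $\Xi(x)\leq10\ell_k$. Put
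\begin{gather*}
\mathcal U\coloneqq\{z:k_0\leq k(z)\leq L,\ \Xi(z)\leq10\ell(z)\},\\
\mathcal N\coloneqq\bigl\{z\in\mathcal U:\min\{|\langle b\rangle_z|,|\langle b^*\rangle_z|\}<c_0\bigr\}.
\end{gather*}
Then, with a constant that may also depend on $c_0$ and $C_0$,
\[
\Bigl|\sum_{k=k_0}^L\int_{\{\Xi\leq\ell_k\}}g\,K_k(f\sigma)\,d\sigma\Bigr|\lesssim\Sigma\coloneqq\|\sigma\|+\sum_{z\in\mathcal N}\sigma[z].
\]
\end{lemma}

\begin{proof}
After discarding the levels $k<k_0$ and renumbering, we may assume that $k_0=0$. We write $\langle u,v\rangle\coloneqq\int uv\,d\sigma$.

\smallskip
\textit{Step 1: suppression.} Let $\chi$ equal $1$ on $[0,2]$, equal $0$ on $[3,\infty)$, and be affine in between. Let $S_k$ be the integral operator, with respect to $\sigma$, with kernel
\[
S_k(x,y)\coloneqq\chi(\Xi(x)/\ell_k)\,K_k(x,y),
\]
and let $S_k^*$ be its transpose. This kernel satisfies \eqref{eq:kernel}. It vanishes unless $d(x,y)<\ell_k$ and $\Xi(x),\Xi(y)<4\ell_k$. By \eqref{eq:hyp}, $S_k(x,\cdot)$ and $S_k(\cdot,y)$ vanish off sets of $\sigma$-measure $\lesssim\ell_k^n$. Hence $|S_k|$ has bounded integrals in each variable, and $\|S_ku\|_{(k)}+\|S_k^*u\|_{(k)}\lesssim\sup|u|$. Moreover,
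\[
S_ku(x)=\one_{\{\Xi(x)\leq\ell_k\}}K_k(u\sigma)(x)\qquad\text{and}\qquad S_k^*u(x)=\one_{\{\Xi(x)\leq\ell_k\}}K_k^*(u\sigma)(x),
\]
unless $\ell_k<\Xi(x)<4\ell_k$, which happens for at most one $k$. So it suffices to prove that
\begin{equation}\label{eq:goal}
\Bigl|\sum_{k=0}^L\langle S_kf,g\rangle\Bigr|\lesssim\Sigma.
\end{equation}
Put $W_k\coloneqq\sum_{j=k}^LS_jb$, with $W_{L+1}\coloneqq0$. By the identities above and \eqref{eq:hyp}, the partial sums of $\sum_jS_jb$ are bounded. Adding the H\"older bounds for $S_jb$, $j<k$, we obtain
\begin{equation}\label{eq:W}
\sup|W_k|+\|W_0-W_k\|_{(k)}\lesssim1.
\end{equation}
The same holds for $\sum_{j\geq k}S_j^*b^*$. From here on, we only use properties that are symmetric under the exchange of $(S_k,b,f)$ and $(S_k^*,b^*,g)$.

\smallskip
\textit{Step 2: the terms with cancellation.} Fix a $C^\infty$ map $\rho\colon\mathbb C\to\mathbb C$ with $\rho(t)=1/t$ for $|t|\geq c_0$. Define
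\[
\phi(z)\coloneqq\langle f\rangle_z\,\rho(\langle b\rangle_z),\qquad\psi(z)\coloneqq\langle g\rangle_z\,\rho(\langle b^*\rangle_z).
\]
These functions are bounded, and $\mathcal E(\phi)+\mathcal E(\psi)\lesssim\Sigma$ by \eqref{eq:energy}. Put
\[
\Phi_k(x)\coloneqq\E_x\phi_k,\quad\Psi_k(x)\coloneqq\E_x\psi_k,\quad f^z\coloneqq s_z(f-\phi(z)b),\quad g^z\coloneqq s_z(g-\psi(z)b^*).
\]
Since $\Phi_k=\sum_{z\in Z_k}\phi(z)s_z$, we have $f=\Phi_kb+\sum_{z\in Z_k}f^z$, and likewise for $g$. Thus, with $z,z'$ running over $Z_k$,
\begin{equation}\label{eq:four}
\begin{split}
\langle S_kf,g\rangle={}&\sum_{z,z'}\langle S_kf^z,g^{z'}\rangle+\sum_{z'}\langle S_k(\Phi_kb),g^{z'}\rangle\\
&+\sum_z\langle f^z,S_k^*(\Psi_kb^*)\rangle+\langle S_k(\Phi_kb),\Psi_kb^*\rangle.
\end{split}
\end{equation}
The product $s_{z'}(x)S_k(x,y)s_z(y)$ vanishes identically unless $z,z'\in\mathcal U$ and $z\sim z'$. For such vertices, \eqref{eq:hyp} gives
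\begin{equation}\label{eq:min}
\ell_k^{-n}\sigma[z]\,\sigma[z']\lesssim\min\{\sigma[z],\sigma[z']\}.
\end{equation}

Let $\alpha\coloneqq\alpha_f+\alpha_g+\alpha_b+\alpha_{b^*}+\one_{\mathcal N}$, so that $\sum_z\alpha(z)^2\sigma[z]\lesssim\Sigma$ by \eqref{eq:alpha}. For $z\in\mathcal U\setminus\mathcal N$ we have $f-\phi(z)b=(f-\langle f\rangle_z)-\phi(z)(b-\langle b\rangle_z)$, and similarly for $g$. Therefore
\begin{equation}\label{eq:cancel}
|\langle v,f^z\rangle|+|\langle v,g^z\rangle|\lesssim\|v\|_{(k)}\,\alpha(z)\,\sigma[z]\qquad\text{for }z\in\mathcal U\cap Z_k,
\end{equation}
the case $z\in\mathcal N$ being trivial. By \eqref{eq:kernel} and the inequality $\min\{s,t\}\leq\sqrt{st}$,
\[
\|S_k(x,\cdot)\|_{(k)}\lesssim\ell_k^{-n},\qquad\|S_k(x,\cdot)-S_k(x',\cdot)\|_{(k)}\lesssim\ell_k^{-n}\bigl(d(x,x')/\ell_k\bigr)^{\gamma/2}.
\]
So \eqref{eq:cancel} gives $\|S_kf^z\|_{(k)}\lesssim\ell_k^{-n}\alpha(z)\sigma[z]$. Using \eqref{eq:cancel} again, and then \eqref{eq:min},
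\[
|\langle S_kf^z,g^{z'}\rangle|\lesssim\alpha(z)^2\sigma[z]+\alpha(z')^2\sigma[z'].
\]
Hence the first term of \eqref{eq:four}, summed over $k$, is $O(\Sigma)$.

In the second term we write $\Phi_k=\phi(z')+\sum_z(\phi(z)-\phi(z'))s_z$. We have $\|S_k(s_zb)\|_{(k)}\lesssim\ell_k^{-n}\sigma[z]$. By \eqref{eq:cancel}, \eqref{eq:min}, Cauchy-Schwarz, and \eqref{eq:neighbors}, the differences $\phi(z)-\phi(z')$ contribute, over all levels, at most a constant times
\[
\sum_{z\sim z'}\min\{\sigma[z],\sigma[z']\}\,|\phi(z)-\phi(z')|\,\alpha(z')\lesssim\Sigma.
\]
What remains is $\sum_{z'}\phi(z')\langle S_kb,g^{z'}\rangle$. So the second term of \eqref{eq:four}, summed over $k$, equals
\begin{equation}\label{eq:second}
\sum_{k=0}^L\E\bigl[(W_k-W_{k+1})\,\phi_k\,(g-\psi_kb^*)\bigr]+O(\Sigma).
\end{equation}
The third term is symmetric to the second.

\smallskip
\textit{Step 3: the last term of \eqref{eq:four}.} Put $a_i(x)\coloneqq\E_x\Delta\phi_i$, $a_i^*(x)\coloneqq\E_x\Delta\psi_i$, and
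\[
t_i\coloneqq\bigl(\E|\Delta\phi_i|^2+\E|\Delta\psi_i|^2\bigr)^{1/2}.
\]
The $L^2(\sigma)$ norms of $a_i$ and $a_i^*$ are at most $t_i$, and $\sum_it_i^2\lesssim\Sigma$. We have
\[
\sum_k\langle S_k(\Phi_kb),\Psi_kb^*\rangle=\sum_{i,j}\ \sum_{k\geq\max\{i,j\}}\langle S_k(a_ib),a_j^*b^*\rangle.
\]
For $i\leq k$, Cauchy-Schwarz and Lemma \ref{lem:coupling} give
\[
\|S_k(a_ib)-a_iS_kb\|_{L^2(\sigma)}^2\lesssim\iint|S_k(x,y)|\,|a_i(x)-a_i(y)|^2\,d\sigma(y)\,d\sigma(x)\lesssim2^{i-k}t_i^2.
\]
Thus, for $i\leq j$, the inner sum over $k$ equals $\langle a_iW_j,a_j^*b^*\rangle+O(2^{(i-j)/2}t_it_j)$. The errors add up to $O(\Sigma)$. So do the terms with $i=j$, by \eqref{eq:W}. The main terms with $i<j$ add up to $\sum_{j\geq1}\E[W_jb^*\,\Phi_{j-1}\,\Delta\psi_j]$. By Jensen's inequality and \eqref{eq:neighbors},
\[
\sum_j\E|\Phi_j-\phi_j|^2\leq\sum_{z\sim z'}|\phi(z)-\phi(z')|^2\int s_zs_{z'}\,d\sigma\lesssim\Sigma.
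\]
We may therefore replace $\Phi_{j-1}$ by $\phi_{j-1}$, and the pairs $i<j$ contribute
\begin{equation}\label{eq:fourth}
\sum_{k=0}^L\E\bigl[W_kb^*\,\phi_{k-1}\,\Delta\psi_k\bigr]+O(\Sigma).
\end{equation}
The pairs $i>j$ are symmetric to these.

\smallskip
\textit{Step 4: summation by parts.} Let $I$ be the sum of the main terms in \eqref{eq:second} and \eqref{eq:fourth}. By symmetry, \eqref{eq:goal} will follow from $|I|\lesssim\Sigma$. We sum by parts in \eqref{eq:second} and use the identity
\[
\phi_k(g-\psi_kb^*)-\phi_{k-1}(g-\psi_{k-1}b^*)+b^*\phi_{k-1}\Delta\psi_k=\Delta\phi_k\,(g-\psi_kb^*).
\]
This gives
\[
I=\sum_{k=0}^L\E\bigl[\Delta\phi_k\,W_k\,(g-\psi_kb^*)\bigr].
\]
On $\{\xi_k=z\}$, the conditional expectation of $W_k(g-\psi_kb^*)$ given $\mathcal F_k$ is $\langle W_k,g^z\rangle/\sigma[z]$. If $z\notin\mathcal U$, it is zero, because $\Xi>7\ell_k$ and hence $W_k=0$ on $3B_z$. If $z\in\mathcal U$, then \eqref{eq:W} and \eqref{eq:cancel} let us replace $W_k$ by $W_0$ with an error $O(\alpha(z))$. By Cauchy-Schwarz,
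\[
I=\sum_{k=0}^L\E[q_k\,\Delta\phi_k]+O(\Sigma),\qquad\text{where }q(z)\coloneqq\one_{\mathcal U}(z)\bigl(\langle W_0g\rangle_z-\psi(z)\langle W_0b^*\rangle_z\bigr).
\]
The function $q$ is bounded. If $\xi_k\in\mathcal U$ and $k\geq1$, then $\Xi(\xi_{k-1})\leq10\ell_k+2\ell_{k-1}$, so $\xi_{k-1}\in\mathcal U$. Thus $\one_{\mathcal U}(\xi_k)$ changes value at most once along the chain, and \eqref{eq:energy} yields $\mathcal E(q)\lesssim\Sigma$. Consequently $\sum_k\E|\Delta q_k\,\Delta\phi_k|\lesssim\Sigma$, and we may replace $q_k$ by $q_{k-1}$.

Finally, $\phi_k$ is a smooth function of the bounded martingale $Y_k\coloneqq(\langle f\rangle_{\xi_k},\langle b\rangle_{\xi_k})$. In the Taylor expansion of this function at $Y_{k-1}$, the linear term has zero conditional expectation given $\mathcal F_{k-1}$. Hence
\[
\sum_{k=1}^L\bigl|\E[q_{k-1}\,\Delta\phi_k]\bigr|\lesssim\sum_{k=1}^L\E|Y_k-Y_{k-1}|^2\lesssim\|\sigma\|.\qedhere
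\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{The mixed regions}\label{sec:mixed}
We return to the setting of Section \ref{sec:corona}, and we carry out the same construction with the testing vertices for $T^*$. This produces a second family $\Top^*$. Objects indexed by $w^*\in\Top^*$ always refer to this second construction.

\begin{lemma}\label{lem:mixed}
Let $w\in\Top$ and $w^*\in\Top^*$ be such that $\mathcal R(w)\cap\mathcal R(w^*)\neq\varnothing$. Let $v$ be the one of $w,w^*$ with the larger level (either one, if the levels agree). Then $\hB_v$ meets both $G_w$ and $G_{w^*}$, and
\begin{equation}\label{eq:mixed}
\Bigl|\int g(x)\sum_{k:\,(x,k)\in\mathcal R(w)\cap\mathcal R(w^*)}K_k(f\mu)(x)\,d\mu(x)\Bigr|\lesssim\mu(5\hB_v).
\end{equation}
\end{lemma}
\begin{proof}
Take $(x,k)$ in the intersection. Then $x\in3MB_w\cap3MB_{w^*}$, and $x$ lies within $2M\ell(v)$ of each of $F$, $G_w$, and $G_{w^*}$. This proves the first claim. It also shows that $F$ meets $\hB_w$ and $\hB_{w^*}$, so both good sets come from Lemma \ref{lem:good}. Put $k_0\coloneqq k(v)$ and
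\[
\sigma\coloneqq(\sigma_w+\sigma_{w^*})|_{\hB_v}.
\]
By Lemma \ref{lem:good}(b), $\|\sigma\|\lesssim\mu(5\hB_v)$. The restrictions to $\hB_v$ of $\nu_w$, $\nu_{w^*}$, $f\mu$, and $g\mu$ have densities $b$, $b^*$, $\tilde f$, and $\tilde g$ with respect to $\sigma$, all of modulus at most $1$. Consider the $1$-Lipschitz functions
\begin{align*}
\Xi_1&\coloneqq\max\Bigl\{\dist(\cdot,F),\frac{\dist(\cdot,G_w)}{2M},\frac{\dist(\cdot,G_{w^*})}{2M}\Bigr\},\\
\Xi_2&\coloneqq\min\Bigl\{2\ell_0,\dist(\cdot,X\setminus O),\frac{\dist(\cdot,H_w\cup H_{w^*})}{2M}\Bigr\}.
\end{align*}
The sum in \eqref{eq:mixed} runs over $k_0\leq k\leq L$ with $\Xi_1(x)\leq\ell_k<\Xi_2(x)$. It is the difference of the two sums over $\Xi(x)\leq\ell_k$ obtained with $\Xi=\Xi_1$ and with $\Xi=\max\{\Xi_1,\Xi_2\}$. We apply the Key Lemma to each of these two choices.

Let $k_0\leq k\leq L$ and $\Xi(x)\leq10\ell_k$. Then
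\begin{equation}\label{eq:position}
B(x,21M\ell_k)\text{ meets }G_w\text{ and }G_{w^*},\qquad x\in21MB_w\cap21MB_{w^*}.
\end{equation}
In particular, $B(x,3\ell_{k_0})\subset\hB_w\cap\hB_{w^*}$. So restricting a measure to $\hB_v$ does not change the value at $x$ of its image under $K_j$ or $K_j^*$, for $j\geq k_0$. Each of our two integrals is therefore the one in the Key Lemma, with $\tilde f$ and $\tilde g$ in place of $f$ and $g$.

We check \eqref{eq:hyp}. The growth bound follows from \eqref{eq:position} and Lemma \ref{lem:good}(b). Pick $x'\in G_w\cap B(x,21M\ell_k)$. By \eqref{eq:partial}, \eqref{eq:kernel}, and Lemma \ref{lem:good}(a),(b),
\[
\Bigl|\sum_{j=k_0}^kK_j\nu_w(x)\Bigr|\lesssim T_\sharp\nu_w(x')+\sum_{j=k_0}^k\Bigl(\frac{\ell_k}{\ell_j}\Bigr)^\gamma\,\frac{|\nu_w|(B(x',22M\ell_j))}{\ell_j^n}\lesssim1.
\]
The same argument applies to $K_j^*\nu_{w^*}$.

It remains to bound $\sum_{z\in\mathcal N}\sigma[z]$, where we take $c_0\coloneqq c^2/2$. Let $z\in\mathcal U$ have $\sigma[z]>0$, and write $\mu[z]\coloneqq\int s_z\,d\mu$. The function $s_z$ vanishes outside $\hB_w\cap\hB_{w^*}$. Hence $\sigma[z]=\sigma_w[z]+\sigma_{w^*}[z]$, and both summands are at least $\mu[z]$. It follows that
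\[
q_{w^*}(z)\geq c\quad\Longrightarrow\quad\sigma_{w^*}[z]\leq\mu[z]/c\quad\Longrightarrow\quad\sigma[z]\leq2\sigma_w[z]/c,
\]
and the same holds with $w$ and $w^*$ exchanged. If $q_w(z)\geq c$ and $q_{w^*}(z)\geq c$, we deduce that $|\langle b\rangle_z|\geq c\,\sigma_w[z]/\sigma[z]\geq c_0$, and likewise for $b^*$, so $z\notin\mathcal N$. In all other cases,
\[
\sigma[z]\lesssim\one_{\{q_w(z)<c\}}\,\sigma_w[z]+\one_{\{q_{w^*}(z)<c\}}\,\sigma_{w^*}[z].
\]
By \eqref{eq:position} with $x=z$ and Lemma \ref{lem:good}(c), we conclude that $\sum_{z\in\mathcal N}\sigma[z]\lesssim\|\sigma\|$. The Key Lemma now gives \eqref{eq:mixed}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:level}]
The proof of Lemma \ref{lem:remainder} uses only the size and support of $K_k$, so it also covers the pairs $(x,k)$ that lie in no $\mathcal R(w^*)$. What is left of $\mathcal R$ is the disjoint union of the sets $\mathcal R(w)\cap\mathcal R(w^*)$. We charge each nonempty one to the vertex $v$ of Lemma \ref{lem:mixed}.

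Fix $v$ in one of the two families. Its partners in the other family have level at most $k(v)$. Their good sets meet $\hB_v$ and are $\ell(v)$-separated, by \eqref{eq:separation}. So there are at most $N$ partners. Now \eqref{eq:level} follows from \eqref{eq:mixed} and from \eqref{eq:packing} for both families.
\end{proof}

\subsection{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\varepsilon>0$, let $f,g$ be bounded Borel functions with bounded support, and put $h\coloneqq|f|+|g|$. By duality and density, it suffices to prove that
\begin{equation}\label{eq:final}
\Bigl|\int g\,T_\varepsilon(f\mu)\,d\mu\Bigr|\lesssim\|h\|_{L^2(\mu)}^2.
\end{equation}
We may assume that $h\mu\neq0$. As $\mu$ has no atoms, $E\coloneqq\supp(h\mu)$ has positive diameter, and we choose $\ell_0\coloneqq\diam(E)/M$. By Schur's test and the growth of $\mu$, a kernel that is $O(r^{-n})$ and vanishes for $d(x,y)>r$ has norm $O(1)$ on $L^2(\mu)$. Applied on $E\times E$, this proves \eqref{eq:final} when $\varepsilon\geq\ell_0$.

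Otherwise, choose $L$ with $\ell_{L+1}\leq\varepsilon<\ell_L$. On $E\times E$, the kernels of $T_\varepsilon$ and $\sum_{k=0}^LK_k$ differ only where $\ell_{L+1}/2<d(x,y)\leq\ell_L$ or $\ell_0/2<d(x,y)\leq M\ell_0$. By the same Schur bound, it suffices to prove \eqref{eq:final} with $\sum_{k=0}^LK_k$ in place of $T_\varepsilon$.

For $i\in\mathbb Z$, let
\[
F_i\coloneqq\{\mathcal Mh\leq2^i\},\qquad O_i\coloneqq\{x:\dist(x,E)<2\ell_0\}\setminus F_{i-1}.
\]
For $x\in E$, we have $\ell_k<\dist(x,X\setminus O_i)$ if and only if $\ell_k<\dist(x,F_{i-1})$. The function $\mathcal Mh$ is bounded, and it is bounded away from zero on bounded sets. Hence each $(x,k)\in E\times\{0,\dots,L\}$ satisfies
\[
\dist(x,F_i)\leq\ell_k<\dist(x,X\setminus O_i)
\]
for exactly one $i$, and only finitely many $i$ occur. We apply Proposition \ref{prop:level} to $2^{-i}f$, $2^{-i}g$, and $O_i$, and sum over $i$:
\[
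\Bigl|\sum_{k=0}^L\int g\,K_k(f\mu)\,d\mu\Bigr|\lesssim\sum_{i\in\mathbb Z}\int_{\{\mathcal Mh>2^{i-1}\}}(4^i+2^ih)\,d\mu\lesssim\int\bigl((\mathcal Mh)^2+h\,\mathcal Mh\bigr)\,d\mu.
\]
The $L^2(\mu)$-boundedness of $\mathcal M$ gives \eqref{eq:final}.
\end{proof}

\end{document}
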